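\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma_\infty}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Weak solutions for a multilayer thin film system]{Global weak solutions with fully determined fluxes for the thin film approximation of the multiphase Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct non-negative global weak solutions for the degenerate fourth order system which governs any number of superposed thin viscous layers, driven by surface tension and subject to no-slip conditions. The initial data are arbitrary non-negative $H^1$ functions. All fluxes are determined by the solution, also where some of the layers vanish. For two layers this removes the undetermined terms from the existence theorems of Escher and Matioc and of Jachalski, Kitavtsev, and Taranets. We also obtain a zero contact angle property for the upper layers, and exponential convergence to the flat state unless the minimum of the lowest layer tends to zero.
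\end{abstract}

\maketitle

\section{Introduction and the main results}\label{S:1}

The subject of this paper is the degenerate parabolic system
\begin{subequations}\label{P}
\begin{equation}\label{S}
\p_tu_i+\p_xJ_i=0,\qquad
J_i=u_i\sum_{k<i}\frac{u_k}{2\mu_k}(\tau_{k-1}+\tau_k)+\frac{u_i^2}{6\mu_i}(2\tau_{i-1}+\tau_i),
\end{equation}
for $1\le i\le N$ and $(t,x)\in(0,\infty)\times\cI$, where $\cI:=(0,L)$ and
\begin{equation}\label{tau}
y_i:=\sum_{k\le i}u_k,\qquad \xi_i:=\sum_{k\ge i}\gamma_ky_k,\qquad \tau_i:=\sum_{k>i}u_k\p_x^3\xi_k .
\end{equation}
Sums run over indices in $\{1,\dots,N\}$, so that $\xi_{N+1}=\tau_N=0$. The initial and boundary conditions are
\begin{equation}\label{bc}
u(0)=u^0,\qquad \p_xu=\p_x^3u=0\quad\text{at } x=0,L.
\end{equation}
\end{subequations}
The system describes $N$ immiscible fluid layers on a horizontal bottom. The $i$-th layer has thickness $u_i$, viscosity $\mu_i>0$, and pressure $-\p_x^2\xi_i$. Its upper interface $y=y_i$ has surface tension $\gamma_i>0$ and carries the shear stress $\tau_i$. The flux $J_i$ is obtained by integrating the lubrication equation $\mu_i\p_y^2V=-\p_x^3\xi_i$ for the horizontal velocity $V$, with no slip at the bottom and at the interfaces and no stress at the top. Models with arbitrarily many layers are discussed in \cite{Many}.

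For $N=2$ put $(u_1,u_2)=(f,g)$, $(\gamma_1,\gamma_2)=(1,R)$, and $(\mu_1,\mu_2)=(1/3,1/(3\mu))$. Then
\begin{equation}\label{two}
J_1=f^3\p_x^3\xi_1+\tfrac32f^2g\,\p_x^3\xi_2,\qquad
J_2=\tfrac32f^2g\,\p_x^3\xi_1+(\mu g^3+3fg^2)\p_x^3\xi_2,
\end{equation}
with $\xi_1=f+R(f+g)$ and $\xi_2=R(f+g)$. This is the approximation of the two-phase Stokes problem derived in \cite{EMM}.

For $N=1$ we obtain the Thin Film equation $\p_th+\p_x(h^m\p_x^3h)=0$ with $m=3$. Its weak solutions go back to Bernis and Friedman \cite{BF}. For $m<3$, solutions with zero contact angle were found in \cite{BBD,BP}, and weighted estimates for them in \cite{B96}. For $m=3$ contact lines on the bottom are pinned \cite{KRV}, and we prescribe no angle there. Positive films are now known to stay positive if $m\ge 87/38$ \cite{HJ}. This does not cover the exponent $m=2$, which by \eqref{two} governs a thin upper layer on a thick lower one.

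For $N=2$, Escher and Matioc \cite{EM} proved the existence of non-negative global weak solutions. Their fluxes are built from $L_2$ functions which are expressed through $(f,g)$ only where both layers are positive. In particular, if $f^0g^0\equiv0$, the time-independent pair $(f^0,g^0)$ has all the properties listed in their theorem. Jachalski, Kitavtsev, and Taranets \cite[Theorem 2.1]{JKT} constructed solutions whose lower flux contains, on the set $\{g=0<f\}$, an undetermined function $w$. This is the weak limit of the shear stress exerted by a vanishing upper layer. Further results concern films with intermolecular forces \cite{BE,JKT}, films with surfactant \cite{Br}, and small perturbations of flat layers \cite{BG}. We know of no existence result for non-negative data when $N\geq3$.

The basic estimate comes from the energy
\[
\E(u):=\frac12\sum_i\gamma_i\int_\cI|\p_xy_i|^2\,dx=\frac12\sum_i\int_\cI\p_xu_i\,\p_x\xi_i\,dx.
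\]
Since $u_i\p_x^3\xi_i=\tau_{i-1}-\tau_i$, summation by parts gives the algebraic identity
\begin{equation}\label{alg}
\sum_iJ_i\p_x^3\xi_i=\sum_i\frac{u_i}{3\mu_i}\big(\tau_{i-1}^2+\tau_{i-1}\tau_i+\tau_i^2\big).
\end{equation}
Hence smooth solutions satisfy $d\E(u)/dt=-\D(u)$, where
\[
\D(u):=\sum_i\frac1{3\mu_i}\int_{\cI\cap\{u_i>0\}}u_i\big(\tau_{i-1}^2+\tau_{i-1}\tau_i+\tau_i^2\big)\,dx .
\]
Bounds on $\E$ and $\D$ alone do not force $w$ to vanish. For $N=2$ let $\xi_1$ be a large constant and $g_n(x):=G_n(nx)/n$, where $G_n$ is the $1$-periodic extension of $y(1-y)(1+y/n)$, $0\le y\le1$. With derivatives taken on $\{g_n>0\}$, both $\E$ and $\D$ are bounded. Yet $g_n\to0$ and $g_n\p_x^3g_n\rightharpoonup-1$. We shall show that this cannot happen for profiles without corners, however many adjacent layers vanish together.

Throughout, functions on $\cI$ are identified with their even $2L$-periodic extensions to $\R$. We set $Q_T:=(0,T)\times\cI$ and $m_i:=\int_\cI u_i^0\,dx$.

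\begin{thm}\label{T:M}
Let $N\geq1$ and let $u^0\in H^1(\cI)^N$ have non-negative components. Then problem \eqref{P} has a global weak solution $u$ with the following properties.
\begin{itemize}
\item[(a)] $u_i\in L_\infty(0,\infty;H^1(\cI))\cap C([0,\infty),C^\alpha(\ov\cI))$ for all $\alpha<1/2$. Moreover, $u_i\ge0$, $u(0)=u^0$, and $\int_\cI u_i(t)\,dx=m_i$ for all $t\ge0$.
\item[(b)] Let $\cP_i:=\{(t,x)\in(0,\infty)\times\R: u_i(t,x)>0\}$. Then $\p_x^3\xi_i\in L_{2,loc}(\cP_i)$. With
\begin{equation}\label{taup}
\tau_i:=\sum_{k>i}\mathbf 1_{\cP_k}\,u_k\p_x^3\xi_k,\qquad 0\le i\le N,
\end{equation}
the fluxes $J_i$ given by \eqref{S} belong to $L_2(Q_\infty)$, and
\[
\int_{Q_T}(u_i\p_t\zeta+J_i\p_x\zeta)\,dxdt=\int_\cI u_i(T)\zeta(T)\,dx-\int_\cI u_i^0\zeta(0)\,dx
\]
for all $T>0$ and $\zeta\in C^\infty(\ov Q_T)$.
\item[(c)] $\E(u(T))+\int_0^T\D(u(t))\,dt\le\E(u^0)$ for all $T>0$.
\item[(d)] Let $1\le i<N$ and $z_{il}:=y_l-\xi_i/(\gamma_i+\dots+\gamma_N)$. For almost all $t$, the identity
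\begin{equation}\label{div}
\tau_i=\p_x\sum_{l\ge i}\gamma_l\Big(\frac12\p_x^2(z_{il}^2)-\frac32|\p_xz_{il}|^2\Big)-z_{ii}\p_x^3\xi_i
\end{equation}
holds in the sense of distributions on $\{u_i(t)>0\}$.
\item[(e)] For almost all $t$ the following holds. Let $2\le a\le b\le N$, and let $Z$ be the set of points at which $u_a(t)=\dots=u_b(t)=0$, $u_{a-1}(t)>0$, and, if $b<N$, $u_{b+1}(t)>0$. If $x_0\in Z$, and either $a=b$ or $x_0$ is not isolated in $Z$, then
\[
(u_a+\dots+u_b)(t,x)=O(|x-x_0|^{5/4})\qquad\text{as }x\to x_0.
\]
\end{itemize}
\end{thm}

Since $\cP_i$ is taken for the even extension, (b) includes the condition $\p_x\xi_i=0$ at $x=0,L$ wherever $u_i>0$. Property (d) says that contact lines between the fluids exert no concentrated force.

For $N=2$ the fluxes are exactly \eqref{two}, with $\p_x^3\xi_1$ taken on $\{f>0\}$ and $\p_x^3\xi_2$ on $\{g>0\}$. Thus Theorem \ref{T:M} contains the main result of \cite{EM}, and our solution satisfies the weak equations of \cite{JKT} with $w=0$. Moreover, by (e), the upper layer meets the lower one at zero angle at each of its zeros in $\{f>0\}$, for almost all times.

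The method also yields the following alternative. The upper layers may initially have compact support.

\begin{thm}\label{T:A}
Assume that $m_i>0$ for all $i$. The solution constructed for Theorem \ref{T:M} satisfies either $\min_xu_1(t,x)\to0$ as $t\to\infty$, or
\[
\sum_i\|u_i(t)-m_i/L\|_{H^1(\cI)}\le Ce^{-\omega t},\qquad t\ge0,
\]
with some $C,\omega>0$. The second case occurs whenever $\E(u^0)<3\gamma_1m_1^2/(2L^3)$.
\end{thm}

We do not prove equality in (c) or uniqueness, and we do not exclude the isolated exceptional points which (e) allows for $N\ge3$. Our arguments also do not apply to two-dimensional substrates.

In Section \ref{S:2} we add a second order term to \eqref{S} and solve the resulting problem by a Galerkin scheme, as is done in \cite{EM} for a different regularization. Section \ref{S:3} contains the main new ingredient, a compactness result for the shear stresses at a fixed time. For a single vanishing layer it reduces to an elementary study of $g\p_x^2g-|\p_xg|^2/2$, a familiar quantity in the scalar theory. The exponent $5/4$ is the one that Bernis' inequalities \cite{B96} give for $m=2$. For several adjacent layers we use instead a blow-up argument and a Liouville theorem, proved by induction on the number of layers. Both theorems are deduced in Section \ref{S:4}.

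\section{The regularized problems}\label{S:2}

For $v\in H^1$ and $w\in H^2$ on an interval we define the distribution
\begin{equation}\label{prod}
v\,\p_x^3w:=\p_x(v\p_x^2w)-\p_xv\,\p_x^2w.
\end{equation}
If $v>0$ and this distribution lies in $L_{2,loc}$, then testing with $\phi/v$ shows that $w\in H^3_{loc}$ and that \eqref{prod} is the pointwise product.

A \emph{regular profile} is an even $2L$-periodic function $u\in H^2_{loc}(\R)^N$ with non-negative components and the following two properties. For each $i$, the distributions $\tau_{i-1}$ and $\tau_i$ defined by \eqref{tau} and \eqref{prod} belong to $L_{2,loc}(\{u_i>0\})$; and $\D(u)<\infty$. For such a profile the fluxes $J_i$ are well defined, because they involve the stresses only through the products $u_k\tau_{k-1}$ and $u_k\tau_k$, which we set to zero on $\{u_k=0\}$.

\begin{thm}\label{T:1}
Let $u^0$ be as in Theorem \ref{T:M} and $\e\in(0,1]$. There is a continuous function $u^\e$ on $[0,\infty)\times\ov\cI$ with non-negative components such that $u^\e(0)=u^0$, $u^\e(t)$ is a regular profile for almost all $t$, and
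\begin{equation}\label{reg}
\langle\p_tu_i^\e(t)\,|\,\zeta\rangle=\int_\cI\big(J_i^\e-\e\p_xu_i^\e\big)(t)\,\p_x\zeta\,dx,\qquad\zeta\in H^1(\cI),
\end{equation}
for almost all $t$. The masses $m_i$ are conserved, and
\begin{equation}\label{en}
\E(u^\e(t))+\int_s^t\D(u^\e)\,dt'\le\E(u^\e(s))
\end{equation}
for $s=0$ and almost all $s>0$, and for all $t\ge s$. Finally, with $C$ independent of $\e$,
\begin{equation}\label{unif}
\|u^\e(t)\|_{H^1}\le C,\qquad\|J^\e\|_{L_2(Q_\infty)}\le C,\qquad\|u^\e(t)-u^\e(s)\|_{L_\infty}\le C|t-s|^{1/8}.
\end{equation}
\end{thm}

\subsection{Galerkin approximations}
Let $V_n$ be the span of $\cos(k\pi x/L)$, $0\le k\le n$. For $u^n\in V_n^N$ define $\xi^n$ by \eqref{tau}. Define $\tau^n$ and $J^n$ by \eqref{tau} and \eqref{S}, but with every coefficient $u_k$ replaced by its positive part $(u_k^n)^+$. We require \eqref{reg} for all $\zeta\in V_n$, and take the $L_2$ projection of $u^0$ as initial value. This is an ordinary differential equation with locally Lipschitz right-hand side.

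The choice $\zeta=1$ gives conservation of mass. Identity \eqref{alg} remains true with the modified coefficients; we denote its right-hand side by $d^n\ge0$. Taking $\zeta=-\p_x^2\xi_i^n$ and summing over $i$, we find
\begin{equation}\label{gal}
\frac{d}{dt}\E(u^n)+\int_\cI d^n\,dx+\e\sum_i\gamma_i\int_\cI|\p_x^2y_i^n|^2\,dx=0.
\end{equation}
Hence $u^n$ exists globally and is bounded in $L_\infty(0,\infty;H^1(\cI))$, and $\sqrt\e\,\p_x^2u^n$ is bounded in $L_2(Q_\infty)$. Moreover,
\begin{equation}\label{fl}
|J_i^n|\le C(u_i^n)^+\sqrt{d^n}.
\end{equation}
So $J^n$ and $\e\p_xu^n$ are bounded in $L_2(Q_\infty)$, and $\p_tu^n$ is bounded in $L_2(0,\infty;H^1(\cI)')$. These bounds are independent of $n$ and $\e$. Together with the inequality $\|w\|_{L_\infty}\le C\|w\|_{H^1}^{3/4}\|w\|_{(H^1)'}^{1/4}$ they yield \eqref{unif} for $u^n$.

\subsection{Proof of Theorem \ref{T:1}}
By the theorems of Arzel\`a--Ascoli and Aubin--Lions \cite[Corollary 4]{Si}, a subsequence converges to some $u^\e$ in $C(\ov Q_T)\cap L_2(0,T;H^1(\cI))$ and weakly in $L_2(0,T;H^2(\cI))$, for all $T$. We may assume that $J^n\rightharpoonup \tilde J$ in $L_2(Q_\infty)$. Then \eqref{reg} and \eqref{unif} hold with $\tilde J$ in place of $J^\e$. By \eqref{fl}, $\tilde J_i=0$ almost everywhere on $\{u^\e_i\le0\}$. Testing with $\min\{u_i^\e,0\}$ shows that the $L_2$ norm of this function does not increase in time. Hence $u_i^\e\ge0$.

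It follows that $(u_k^n)^+\to u_k^\e$ in $L_2(0,T;H^1(\cI))$. In view of \eqref{prod}, $\tau_j^n$ converges in the sense of distributions to the stress $\tau_j^\e$ of $u^\e$. For $j\in\{k-1,k\}$, the sequence $(\tau_j^n)$ is bounded in $L_2$ on compact subsets of $\{u_k^\e>0\}$ by \eqref{gal}, so it converges weakly there. On $\{u_k^\e\le\delta\}\cap Q_T$, the $L_2$ norm of $(u_k^n)^+\tau_j^n$ is at most $C\sqrt\delta$ for large $n$. Therefore
\begin{equation}\label{wk}
(u_k^n)^+\tau_j^n\rightharpoonup\mathbf 1_{\{u_k^\e>0\}}u_k^\e\tau_j^\e\quad\text{in }L_2(Q_T),\qquad j\in\{k-1,k\},
\end{equation}
and $\tilde J=J^\e$.

Along a subsequence, $\E(u^n(s))\to\E(u^\e(s))$ for $s=0$ and almost all $s>0$. So \eqref{en} follows from \eqref{gal} by weak lower semicontinuity on compact subsets of each set $\{u_k^\e>0\}$. Finally, we test $\tau_j^\e$ with products $\chi(t)\phi(x)$, where $\phi$ runs through a countable dense family. This shows that for almost all $t$ the stresses of $u^\e(t)$ are the time slices of $\tau_j^\e$. Thus $u^\e(t)$ is a regular profile for almost all $t$. \qed

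\section{Compactness of the shear stresses}\label{S:3}

In this section time plays no role, and a prime denotes $\p_x$. Our goal is the following result.

\begin{prop}\label{P:C}
Let $(u^n)$ be a sequence of regular profiles which is bounded in $H^1(\cI)$, converges uniformly to $u$, and satisfies $\sup_n\D(u^n)<\infty$. Then $\xi_i\in H^3_{loc}(\{u_i>0\})$ for all $i$, and
\[
\tau_j^n\rightharpoonup\tau_j:=\sum_{k>j}\mathbf 1_{\{u_k>0\}}u_k\xi_k'''\quad\text{in }L_{2,loc}(\{u_i>0\}),\qquad j\in\{i-1,i\}.
\]
Moreover, $u$ has the properties stated in Theorem \ref{T:M} (d) and (e) for $u(t)$.
\end{prop}

\subsection{Stacks of adjacent layers}
By \eqref{tau},
\begin{equation}\label{lap}
u_j=\frac{\xi_j-\xi_{j-1}}{\gamma_{j-1}}+\frac{\xi_j-\xi_{j+1}}{\gamma_j},\qquad 2\le j\le N.
\end{equation}
A \emph{block} is a set $S=\{a,\dots,b\}$ with $2\le a\le b\le N$. Put $\Gamma:=\gamma_{a-1}+\dots+\gamma_b$ and $\lambda_j:=(\gamma_{a-1}+\dots+\gamma_{j-1})/\Gamma\in(0,1)$. Solving the discrete Dirichlet problem \eqref{lap} on $S$, with $u_S:=(u_j)_{j\in S}$, gives
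\begin{equation}\label{green}
\xi_j=\ell_j+(Bu_S)_j,\qquad\ell_j:=(1-\lambda_j)\xi_{a-1}+\lambda_j\xi_{b+1},\qquad j\in S.
\end{equation}
Here $B_{jk}:=\Gamma\lambda_{\min\{j,k\}}(1-\lambda_{\max\{j,k\}})$. The matrix $B$ is symmetric and positive definite, and its entries are positive.

Let $I$ be an open interval and let $v=(v_j)_{j\in S}\in H^2(I)$ have non-negative components. We set
\[
\eta:=Bv,\qquad\eta_{a-1}:=\eta_{b+1}:=0,\qquad r:=(v\cdot Bv)^{1/2},\qquad\theta_j:=\sum_{k=j+1}^bv_k\eta_k''',
\]
for $a-1\le j\le b$, and
\begin{equation}\label{sig}
\sigma:=v\cdot Bv''-\tfrac12v'\cdot Bv'=\tfrac12(r^2)''-\tfrac32v'\cdot Bv'.
\end{equation}
Then $\theta_{a-1}=\sigma'$ and $\theta_b=0$, each $\eta_j$ with $j\in S$ is comparable to $r$, and $(v,\eta)$ satisfies \eqref{lap} on $S$. We call $v$ a \emph{stack} on $I$ if $\sigma'\in L_2(I)$, if $\theta_{j-1},\theta_j\in L_{2,loc}(\{v_j>0\})$ for $j\in S$, and if
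\[
\D_S(v;I):=\sum_{j\in S}\int_{I\cap\{v_j>0\}}v_j(\theta_{j-1}^2+\theta_j^2)\,dx<\infty.
\]
We write $\cN(v;I):=\|\sigma'\|_{L_2(I)}^2+\D_S(v;I)$.

Two properties of a stack will be used repeatedly. First, $|r'|^2\le v'\cdot Bv'$ on $\{r>0\}$, with equality if $a=b$. Hence
\begin{equation}\label{sq}
2r^{3/2}(\sqrt r\,)''=rr''-\tfrac12|r'|^2\ge\sigma\quad\text{on }\{r>0\},
\end{equation}
again with equality if $a=b$. Second,
\begin{equation}\label{zero}
r(x_0)=0\quad\Longrightarrow\quad\sigma(x_0)=0.
\end{equation}
Indeed, $v(x_0)=v'(x_0)=0$ by non-negativity. So $|v'|\le C|x-x_0|^{1/2}$ and $|v|\le C|x-x_0|^{3/2}$, and the mean of the continuous function $|\sigma|$ over $(x_0,x_0+h)$ is $O(h)$.

A sequence $(v^n)$ is \emph{admissible} on $I$, with limit $(v,\si)$, if the following holds on every interval $I'\Subset I$. For large $n$ the $v^n$ are stacks on $I'$, the quantities $\|v^n\|_{H^1(I')}$ and $\cN(v^n;I')$ are bounded, and $v^n\to v$ and $\sigma_n\to\si$ uniformly on $I'$. The bounds alone imply these convergences along a subsequence, since \eqref{sig} then controls the local averages of $\sigma_n$. Note that $\si\in H^1_{loc}(I)$. The symbols $r$ and $\eta$ without index $n$ refer to the limit $v$. The sequence is \emph{quiescent} if in addition $\cN(v^n;I')\to0$ for all $I'\Subset I$. In this case $\si$ is constant.

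An index $j$ is \emph{present} at $x$ if the $j$-th component of the limit is positive at $x$. The index $N+1$ for profiles, and the indices $a-1$ and $b+1$ for stacks, always count as present. A \emph{gap} at $x$ is a maximal set of consecutive indices which are not present at $x$.

\begin{lemma}\label{L:R}
Let $(u^n)$ be as in Proposition \ref{P:C}.
\begin{itemize}
\item[(i)] On each compact subset of $\{u_i>0\}$, the functions $\tau_{i-1}^n$, $\tau_i^n$, and $(\xi_i^n)'''$ are bounded in $L_2$ for large $n$.
\item[(ii)] If $a-1$ and $b+1$ are present at all points of $I$, then a subsequence of $(u_S^n)$ is admissible on $I$, and
\begin{equation}\label{jump}
\tau_{a-1}^n-\tau_b^n=\sigma_n'+\sum_{j\in S}u_j^n(\ell_j^n)'''.
\end{equation}
\item[(iii)] If $\D(u^n)\to0$, then the norms in (i) tend to zero and the subsequence in (ii) is quiescent.
\end{itemize}
The same holds if $(u^n)$ is replaced by an admissible sequence of stacks (a quiescent one in (iii)), $(\xi,\tau)$ by its $(\eta,\theta)$, and $S$ by a sub-block.
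\end{lemma}

\begin{proof}
Assertion (i) follows from the definition of $\D$ and from $u_i^n(\xi_i^n)'''=\tau_{i-1}^n-\tau_i^n$. By \eqref{green}, the stresses of $u_S^n$ are
\[
\theta_j^n=\tau_j^n-\tau_b^n-\sum_{k=j+1}^bu_k^n(\ell_k^n)''',\qquad a-1\le j\le b.
\]
The case $j=a-1$ is \eqref{jump}. By (i), $\tau_{a-1}^n$, $\tau_b^n$, and $(\ell_k^n)'''$ have $L_2(I')$ norm at most $C\D(u^n)^{1/2}$ for $I'\Subset I$. Thus $\cN(u_S^n;I')\le C\D(u^n)$, which gives (ii) and (iii). For stacks the proof is the same, with $\cN$ in place of $\D$. At the outer indices one uses $\eta_{a-1}=\eta_{b+1}=\theta_b=0$ and $\theta_{a-1}=\sigma'$.
\end{proof}

\begin{lemma}\label{L:E}
Let $(v^n)$ be admissible on $I$ with limit $(v,\si)$.
\begin{itemize}
\item[(i)] $(\sqrt r\,)''\ge\si/(2r^{3/2})$ in the sense of distributions on $\{r>0\}$.
\item[(ii)] If $r(x_0)=0$, then $\si(x_0)\le0$, with equality if $a=b$.
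\item[(iii)] If $r(x_0)=\si(x_0)=0$, then $r(x)=O(|x-x_0|^{5/4})$ as $x\to x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) is the limit of \eqref{sq}.

Suppose that (ii) fails. On a fixed neighbourhood of $x_0$ and for large $n$, we then have $\phi_n:=\sqrt{r_n}>0$ by \eqref{zero}. By \eqref{sq}, either $\phi_n''\ge c\phi_n^{-3}$ or $-\phi_n''\ge c\phi_n^{-3}$ there, with $c>0$. Being uniformly bounded and convex, or concave, the $\phi_n$ are uniformly Lipschitz on a smaller neighbourhood. On that neighbourhood $\int|\phi_n''|$, and hence $\int\phi_n^{-3}$, is bounded. This is incompatible with $\phi_n(x)\le\phi_n(x_0)+C|x-x_0|$ and $\phi_n(x_0)\to0$.

For (iii) let $x_0=0$, and let $|\si(x)|\le K|x|^{1/2}$ on $[-h,h]\subset I$. Put $\psi:=M|x|^{5/8}$, with $M$ so large that $15M^4\ge32K$ and $\psi\ge\sqrt r$ at $\pm h$. On the open set where $\sqrt r>\psi$, (i) gives
\[
(\sqrt r\,)''\ge-\frac{K}{2M^3}|x|^{-11/8}\ge-\frac{15M}{64}|x|^{-11/8}=\psi''.
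\]
So $\sqrt r-\psi$ is convex and positive on each component of this set and vanishes at its endpoints. Hence the set is empty.
\end{proof}

\subsection{A Liouville theorem and the cost of a zero}
When $a<b$, the value $\si(x_0)$ at a zero of $r$ is not forced to vanish by Lemma \ref{L:E}. We show that each zero with $\si(x_0)<0$ costs a definite amount of dissipation.

For a quiescent sequence, Lemma \ref{L:R} gives $\eta_j'''=0$ on $\{v_j>0\}$. If $j$ is present at $x$, we let $q_j^x$ be the polynomial of degree at most two which coincides with $\eta_j$ near $x$. In particular, $q_{a-1}^x=q_{b+1}^x=0$. Inequalities between these polynomials are always meant \emph{on the whole real line}.

\begin{prop}\label{P:R}
For every block $S$ there is $\kappa>0$ such that the following holds for every sequence $(v^n)$ which is admissible on $I$ with limit $(v,\si)$.
\begin{itemize}
\item[(i)] If $r(x_0)=0$ and $\si(x_0)<0$, then for every open interval $I'\Subset I$ containing $x_0$,
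\[
\liminf_{n\to\infty}\D_S(v^n;I')\ge\kappa|\si(x_0)|^{5/2}.
\]
In particular, such a point is an isolated zero of $r$.
\item[(ii)] $v^n\to v$ in $H^1_{loc}(I)$.
\item[(iii)] If the sequence is quiescent and $r$ has a zero in $I$, then all $q_j^x\ge0$.
\item[(iv)] If the sequence is quiescent, $I=\R$, and $r(x)\le C(1+|x|)$, then $v$ is constant.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on the length of $S$. If $r(x_0)>0$, every gap $\{c,\dots,d\}$ at $x_0$ is a shorter block; there are no such gaps if $a=b$. By Lemma \ref{L:R}, the induction hypothesis applies to each gap in a neighbourhood of $x_0$. This has two consequences.

First, near $x_0$ the components in the gaps converge in $H^1$, and the $\eta_j^n$ with $j$ present at $x_0$ are bounded in $H^3$. By \eqref{green},
\begin{equation}\label{H1}
v^n\to v\quad\text{in }H^1_{loc}(\{r>0\}).
\end{equation}
Second, let the sequence be quiescent, let $x$ be close to $x_0$, and let $j\in\{c,\dots,d\}$ be present at $x$. Then (iii), applied to the gap, and \eqref{green} yield
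\begin{equation}\label{H2}
q_j^x\ge(1-\lambda)q_{c-1}^{x_0}+\lambda q_{d+1}^{x_0}\quad\text{for some }\lambda\in(0,1).
\end{equation}

\medskip
\noindent\emph{Step 1. Let the sequence be quiescent and let $r>0$ on an open interval $I_1\subset I$. Then either $q_j^x\ge0$ for all $x\in I_1$ and all $j$ present at $x$, or some $\eta_i$ coincides on all of $I_1$ with a polynomial of degree at most two which takes a negative value on $\R$.}

Fix $X\in\R$. For $x\in I_1$, minimize $q_j^x(X)$ over the indices $j\in\{a-1,\dots,b+1\}$ which are present at $x$, and let $i(x)$ be the smallest minimizer. The indices present at $x_0$ remain present near $x_0$, with the same polynomials. By \eqref{H2}, a further index $j$ does not lower the minimum, and it can attain the minimum only if the smaller index $c-1$ does. So $i(x)$ is locally constant, and hence equal to a fixed index $i$ on $I_1$. If the minimum is negative at some point, then $i\in S$ and $i$ is present throughout $I_1$. Thus $\eta_i$ is a single polynomial on $I_1$, and this polynomial is negative at $X$.

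Since $\eta_i\ge0$, the second case is impossible when $I_1=\R$.

\medskip
\noindent\emph{Step 2. Under the assumptions of (iv), if all $q_j^x\ge0$, then $v$ is constant.}

Fix $j\in S$ and $x_0\in\R$. If $j$ is present at $x_0$, put $q:=q_j^{x_0}$. Otherwise $j$ lies in a gap $\{c,\dots,d\}$, and we let $q$ be the convex combination of $q_{c-1}^{x_0}$ and $q_{d+1}^{x_0}$ from \eqref{green}. In both cases $\eta_j\ge q$ near $x_0$, with equality at $x_0$. Since $q$ is a non-negative polynomial of degree at most two, $\sqrt q$ is convex.

Hence the continuous function $\sqrt{\eta_j}$ has a local supporting line from below at every point. Such a function is convex: otherwise, subtract a chord and consider the leftmost point at which the difference attains its positive maximum. A convex function on $\R$ which is $O(|x|^{1/2})$ at infinity is constant. So $\eta$ and $v$ are constant.

\medskip
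\noindent\emph{Step 3. There is $\kappa\in(0,1)$ such that no stack $w$ on $I_\kappa:=(-1/\kappa,1/\kappa)$ satisfies}
\begin{equation}\label{no}
\tfrac12\le r\le1+3|x|,\qquad|\sigma+1|\le\kappa,\qquad\cN(w;I_\kappa)\le2\kappa.
\end{equation}

Otherwise there are such stacks $w^n$ for $\kappa=1/n$. They are bounded in $H^1_{loc}(\R)$ by \eqref{sig}. So a subsequence is quiescent on $\R$, with $\si=-1$ and $\frac12\le r\le1+3|x|$. Its limit is constant by Steps 1 and 2. Then \eqref{H1} and \eqref{sig} give $\sigma_n\to0$ in the sense of distributions, a contradiction.

\medskip
\noindent\emph{Step 4. Proof of (i).}

Let $\si(x_0)=-s^2$ with $s>0$. Choose $I_0:=[x_0-2\delta,x_0+2\delta]\subset I'$ and $K$ such that $|\sigma_n+s^2|\le\kappa s^2$ and $r_n\le K$ on $I_0$ for large $n$. By \eqref{zero}, $r_n>0$ on $I_0$.

We first bound $r_n'$. The function $W:=(|r_n'|^2-4s^2)/r_n$ satisfies
\[
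W'=\frac{2r_n'}{r_n^2}\Big(r_nr_n''-\frac12|r_n'|^2+2s^2\Big),
\]
and the bracket is non-negative by \eqref{sq}. Suppose that $W(x_1)>0$ at a point with $|x_1-x_0|\le\delta$, and, say, $r_n'(x_1)>0$. To the right of $x_1$, $W$ cannot decrease as long as $r_n'>0$, and $r_n'$ cannot vanish as long as $W>0$. So $2(\sqrt{r_n})'\ge\sqrt{W(x_1)}$ on $[x_1,x_1+\delta]$, whence $W(x_1)\le4K/\delta^2$. If $r_n'(x_1)<0$, we argue to the left of $x_1$. Thus
\begin{equation}\label{lip}
|r_n'|^2\le4s^2+4K\delta^{-2}r_n\quad\text{on }[x_0-\delta,x_0+\delta].
\end{equation}

Let $x_n$ minimize $r_n(x)+\frac12\kappa s|x-x_0|$ over $I_0$, and put $\rho_n:=r_n(x_n)>0$. Since $r_n(x_0)\to0$, we have $\rho_n\to0$ and $x_n\to x_0$. Moreover, $r_n(x)\ge\rho_n-\frac12\kappa s|x-x_n|$ on $I_0$. For large $n$ consider the stacks
\[
w^n(x):=\rho_n^{-1}v^n(x_n+\rho_nx/s),\qquad x\in I_\kappa.
\]
The function $r$ of $w^n$ equals $1$ at $0$ and is at least $1/2$. It has Lipschitz constant at most $3$ by \eqref{lip}, because $r_n\to0$ uniformly on the shrinking intervals $x_n+\rho_nI_\kappa/s$. The function $\sigma$ of $w^n$ is $s^{-2}\sigma_n(x_n+\rho_nx/s)$. So $w^n$ satisfies the first two conditions in \eqref{no}, and the third one must fail. A change of variables gives
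\[
2\kappa<\cN(w^n;I_\kappa)\le s^{-5}\big(\rho_n\|\sigma_n'\|_{L_2(I')}^2+\D_S(v^n;I')\big).
\]
Letting $n\to\infty$ proves the estimate in (i).

If $x_0$ were not an isolated zero, we could apply this estimate on arbitrarily many disjoint intervals around zeros at which $\si\le-s^2/2$. This would contradict the boundedness of $\D_S(v^n;I')$.

\medskip
\noindent\emph{Step 5. Proof of (iii) and (iv).}

In the situation of (iii), the constant $\si$ is zero by (i) and Lemma \ref{L:E} (ii). Let $I_1$ be a component of $\{r>0\}$. It has an endpoint $x_1\in I$ with $r(x_1)=0$. By Lemma \ref{L:E} (i), $\sqrt r$ is convex on $I_1$. So $0\le\eta_i\le C(x-x_1)^2$ in $I_1$ near $x_1$, for all $i\in S$. A polynomial of degree at most two with this property is a non-negative multiple of $(x-x_1)^2$. This excludes the second case in Step 1 and proves (iii).

In the situation of (iv), all $q_j^x\ge0$: by (iii) if $r$ has a zero, and by Step 1 otherwise. So Step 2 applies.

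\medskip
\noindent\emph{Step 6. Proof of (ii).}

Let $\nu$ be a weak$^*$ limit point of the measures $|(v^n-v)'|^2dx$. By \eqref{H1}, $\nu$ is concentrated on $\{r=0\}$. Let $r(x_0)=0$. Testing \eqref{sig} with a cut-off function at scale $h$ gives
\[
\nu\big((x_0-h,x_0+h)\big)\le C\sup_{|x-x_0|\le2h}\big(h^{-1}r(x)^2+h|\si(x)|\big).
\]
The right-hand side tends to zero with $h$, since $v\in H^1_{loc}$. So $\nu$ has no atoms. If $\si(x_0)=0$, the right-hand side is $O(h^{3/2})$ by Lemma \ref{L:E} (iii). By (i) and Lemma \ref{L:E} (ii), this is the case at all but countably many zeros of $r$. Vitali's covering lemma now yields $\nu=0$.
\end{proof}

\subsection{Proof of Proposition \ref{P:C}}
Put $U_i:=\{u_i>0\}$ and $U_{N+1}:=\R$. It suffices to identify the limits along a subsequence of any given subsequence. By Lemma \ref{L:R} (i), we may assume that $\xi_i^n\rightharpoonup\xi_i$ in $H^3_{loc}(U_i)$, and that $\tau_{i-1}^n$ and $\tau_i^n$ converge weakly in $L_{2,loc}(U_i)$ to functions $\tau_{i-1}^*$ and $\tau_i^*$. Here $\tau_N^*=0$, and
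\begin{equation}\label{A}
\tau_{i-1}^*-\tau_i^*=u_i\xi_i'''\quad\text{a.e. in }U_i.
\end{equation}

Let $S=\{a,\dots,b\}$ be a block and $I$ a component of $U_{a-1}\cap U_{b+1}$. Along a further subsequence, $(u_S^n)$ is admissible on $I$, and \eqref{jump} gives
\[
\tau_{a-1}^*-\tau_b^*=\si'+\sum_{j\in S}u_j\ell_j'''\quad\text{a.e. in }I.
\]
By Lemma \ref{L:E} (ii) and Proposition \ref{P:R} (i), $\si$ vanishes at all non-isolated points of $Z:=I\cap\{u_S=0\}$. Since $\si\in H^1_{loc}(I)$, we get $\si'=0$ almost everywhere in $Z$. Thus
\begin{equation}\label{B}
\tau_{a-1}^*=\tau_b^*\quad\text{a.e. in }Z.
\end{equation}
Now let $x\in U_i$ lie outside the countably many null sets on which \eqref{A} or \eqref{B} fails. Every gap at $x$ above the index $i$ is a block. We descend from $\tau_N^*=0$, using \eqref{A} for the present layers and \eqref{B} for the gaps. This yields $\tau_j^*(x)=\tau_j(x)$ for $j\in\{i-1,i\}$.

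Property (e) follows from Lemma \ref{L:E} (ii), (iii) and Proposition \ref{P:R} (i).

For (d), note that $\sum_{l\ge i}\gamma_lz_{il}=0$. So every regular profile satisfies
\[
\tau_i=\sum_{l\ge i}\gamma_l(y_l-y_i)y_l'''=\sum_{l\ge i}\gamma_lz_{il}z_{il}'''-z_{ii}\xi_i''',
\]
which is \eqref{div}. Each $z_{il}$ with $l\ge i$ is a linear combination of $u_{i+1},\dots,u_N$. By Proposition \ref{P:R} (ii) with $S=\{i+1,\dots,N\}$, we have $z_{il}^n\to z_{il}$ in $H^1_{loc}(U_i)$. Hence \eqref{div} passes to the limit on $U_i$. \qed

\section{Weak solutions of the original problem}\label{S:4}

\subsection{Proof of Theorem \ref{T:M}}
By \eqref{unif} there is a sequence $\e_n\searrow0$ such that $u^n:=u^{\e_n}$ converges uniformly on each $\ov Q_T$ to a function $u$ satisfying (a). By \eqref{en}, the functions $D_n(t):=\D(u^n(t))$ satisfy $\int_0^\infty D_n\,dt\le\E(u^0)$. So $\tau_{i-1}^n$, $\tau_i^n$, and $\p_x^3\xi_i^n$ are bounded in $L_2$ on compact subsets of $\cP_i$. In particular, $\p_x^3\xi_i\in L_{2,loc}(\cP_i)$, and we may define $\tau_j$ by \eqref{taup}.

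For almost all $t$, every $u^n(t)$ is a regular profile and, by Fatou's lemma, $\liminf_nD_n(t)<\infty$. For these $t$, Proposition \ref{P:C} applies to every subsequence along which $D_n(t)$ is bounded. This proves (d) and (e).

We claim that
\begin{equation}\label{st}
\tau_j^n\rightharpoonup\tau_j\quad\text{in }L_{2,loc}(\cP_i),\qquad j\in\{i-1,i\}.
\end{equation}
Let $I_1\times I_2\Subset\cP_i$ be an open rectangle and $\phi\in C_c^\infty(I_2)$. For $t\in I_1$ put
\[
\beta_n(t):=\int\tau_j^n(t)\phi\,dx,\qquad\beta(t):=\int\tau_j(t)\phi\,dx.
\]
By Proposition \ref{P:C}, $(\beta_n-\beta)\mathbf 1_{\{D_n\le K\}}\to0$ almost everywhere in $I_1$, for every $K>0$. The set $\{D_n>K\}$ has measure at most $\E(u^0)/K$. Hence $\beta_n\to\beta$ in measure. Since $(\beta_n)$ is bounded in $L_2(I_1)$, the convergence holds in $L_1(I_1)$. Thus every weak limit point of $(\tau_j^n)$ in $L_2(I_1\times I_2)$ equals $\tau_j$, and \eqref{st} follows.

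As in \eqref{wk}, we deduce from \eqref{st} that $J^{\e_n}\rightharpoonup J$ in $L_2(Q_T)$ for all $T$, where $J$ is given by \eqref{S} and \eqref{taup}. Since $\e_n\p_xu^n\to0$ in $L_2(Q_T)$, we obtain (b) from \eqref{reg} and \eqref{unif}. Finally, (c) follows from \eqref{en} with $s=0$, from \eqref{st}, and from weak lower semicontinuity. \qed

\subsection{Convergence to the flat state}
The Liouville theorem shows that the dissipation controls the energy as soon as the lowest layer is bounded from below.

\begin{lemma}\label{L:C}
Let $m_1,\dots,m_N,\delta,K>0$. There is $C_0>0$ such that $\E(v)\le C_0\D(v)$ for every regular profile $v$ with masses $m_i$, $v_1\ge\delta$, and $\E(v)\le K$.
\end{lemma}

\begin{proof}
Otherwise there are such profiles $v^n$ with $\E(v^n)>n\D(v^n)$. Then $\D(v^n)\to0$, and we may assume that $v^n\to v$ uniformly. By Lemma \ref{L:R}, the periodic function $\xi_1$ of the limit satisfies $\xi_1'''=0$, so it is constant. If $N\geq2$, a subsequence of $(v_2^n,\dots,v_N^n)$ is quiescent on $\R$, and its limit is constant by Proposition \ref{P:R} (iv). Hence $v_i\equiv m_i/L>0$ for all $i$.

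For large $n$, all components of $v^n$ are therefore bounded below by a positive constant. By Poincar\'e's inequality,
\[
\D(v^n)\ge c\sum_i\|(\xi_i^n)'''\|_{L_2(\cI)}^2\ge c'\E(v^n)
\]
with $c,c'>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Let $v\in H^1(\cI)^N$ have masses $m_i$. Integrating from a minimum point of $v_1$ and using H\"older's inequality, we find
\begin{equation}\label{min}
m_1-L\min v_1\le\Big(\frac{L^3}{3}\Big)^{1/2}\|\p_xv_1\|_{L_2(\cI)}\le\Big(\frac{2L^3\E(v)}{3\gamma_1}\Big)^{1/2}.
\end{equation}
By Theorem \ref{T:M} (c), the first alternative is thus excluded if $\E(u^0)<3\gamma_1m_1^2/(2L^3)$.

Assume now that $\min_xu_1(t,x)$ does not tend to zero. By \eqref{unif}, there are $\delta\in(0,m_1/(2L)]$, $h>0$, and infinitely many disjoint time intervals of length $h$ on which $u_1\ge2\delta$. Let $C_0$ be the constant of Lemma \ref{L:C} for $K=\E(u^0)+1$. Choose $M$ of these intervals, and let $T_*$ be larger than their endpoints. For large $n$ we have $u_1^n\ge\delta$ on the chosen intervals. Hence \eqref{en} and Lemma \ref{L:C} give
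\[
Mh\,\E(u^n(t))\le C_0\int_0^\infty D_n\,dt'\le C_0\E(u^0),\qquad t\ge T_*.
\]
We fix $M$ so large that this bound and \eqref{min} imply $u_1^n(t)\ge\delta$ for all $t\ge T_*$.

Put $\Phi_n(s):=\int_s^\infty\E(u^n(t))\,dt$. For almost all $s\ge T_*$, Lemma \ref{L:C} and \eqref{en} yield
\[
\Phi_n(s)\le C_0\int_s^\infty D_n\,dt\le C_0\E(u^n(s))=-C_0\Phi_n'(s).
\]
Therefore, for $t\ge T_*+1$,
\[
\E(u^n(t))\le\Phi_n(t-1)\le C_0\E(u^0)\,e^{-(t-1-T_*)/C_0}.
\]
Letting $n\to\infty$ and applying Poincar\'e's inequality completes the proof.
\end{proof}

\end{document}
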